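\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Identities of sums of Lie algebras]
{Polynomial identities for sums of Lie algebras\\ with a nearly abelian summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra over an arbitrary field satisfies a polynomial identity whenever it is the sum of an abelian subalgebra and a subalgebra with a polynomial identity. The same holds if the first summand is abelian only up to a finite-dimensional error, and the degree of the identity is bounded explicitly. We also show that the Cartan prolongation of a linear Lie algebra with a polynomial identity satisfies a polynomial identity.
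\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

All algebras in this paper are over a field $\Bbbk$ of arbitrary characteristic, and they may have infinite dimension. Suppose that a Lie algebra $L$ is the vector space sum $A+B$ of two subalgebras. Which properties of $A$ and $B$ pass to $L$? The model for results of this kind is a theorem that It\^o proved for groups in 1955, by a calculation that also works for Lie algebras.

\begin{theorem}[\cite{It}]
If $L=A+B$ and the subalgebras $A$ and $B$ are abelian, then $L$ satisfies the identity $[[x_1,x_2],[x_3,x_4]]=0$.
\end{theorem}

In 1963 Kegel \cite{Ke} asked whether a sum of two nilpotent Lie rings is solvable. For finite-dimensional algebras the answer is positive in characteristic different from $2$; see \cite{Ko,Pa,Z1}. In characteristic $2$, Petravchuk \cite{P1} found a non-solvable sum of an abelian and a nilpotent subalgebra. The published results in infinite dimension put strong restrictions on both summands. For example, in characteristic different from $2$ the sum of an abelian subalgebra and a subalgebra of class two is solvable (see \cite[Proposition 7.1]{Bu}), and a sum of two subalgebras with finite-dimensional derived algebras is almost solvable \cite{P2}.

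A Lie algebra is called \emph{PI} if some nonzero element of the free Lie algebra vanishes identically on it. For associative rings, K\k{e}pczyk \cite{Kp} answered a question of Beidar and Mikhalev \cite{BM} by proving that a sum of two PI subrings is PI. The Lie analogue is the following.

\begin{question}\label{q:main}
Let $L=A+B$, where $A$ and $B$ are PI subalgebras. Is $L$ a PI algebra?
\end{question}

Zusmanovich lists this as open even for two nilpotent summands \cite[Question 4 and the discussion before it]{Z2}. The corresponding statement for groups is false already when one factor is abelian: the group $\mathrm{SL}_2(\mathbb R)$ satisfies no law, but it is the product of the rotation group and the metabelian group of triangular matrices.

We answer Question \ref{q:main} when $A$ is abelian and $B$ is an arbitrary PI algebra. More generally, call $A$ \emph{nearly abelian} if it has a subalgebra of finite codimension whose derived algebra is finite-dimensional. Heisenberg algebras of any dimension are nearly abelian, and so is the semidirect product of a finite-dimensional Lie algebra with any module. In our main theorem the first summand does not have to be a subalgebra.

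\begin{theorem}[Theorem \ref{t:main}]\label{t:intro}
Let $L$ be a Lie algebra, and let $B$ be a subalgebra satisfying an identity of degree $c$. Suppose that $L$ has a subspace $U$ such that
$$p:=\dim\,[U,U]<\infty\qquad\text{and}\qquad q:=\dim L/(U+B)<\infty.$$
Then $L$ satisfies an identity whose degree is bounded by an explicit function of $c$, $p$ and $q$.
\end{theorem}

\begin{corollary}[Corollary \ref{c:sum}]
The sum of a nearly abelian subalgebra and a PI subalgebra is PI. So is the sum of finitely many pairwise permutable nearly abelian subalgebras.
\end{corollary}

We do not settle Question \ref{q:main} in general. In particular, our theorem does not cover two nilpotent summands neither of which is nearly abelian. On the other hand, we know of no published result that gives an identity in infinite dimension even for the sum of an abelian and a metabelian subalgebra. The case $U=0$ of Theorem \ref{t:intro} is known; it follows, for instance, from the theorem of Larsen and Shalev on almost identities \cite{LS}.

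Most of the proof uses only the action of $B$ on $L/B$. We therefore obtain identities in situations where $B$ itself is not assumed to have one.

\begin{theorem}[Theorem \ref{t:core} and Corollary \ref{c:prol}]
Let $B$ be a subalgebra of $L$ that contains no nonzero ideal of $L$, and let $U$ be as in Theorem \ref{t:intro}. Then $L$ is PI if and only if the image of $B$ in $\gl(L/B)$ is PI. In particular, the Cartan prolongation of a PI subalgebra of $\gl(V)$ is PI, for every vector space $V$.
\end{theorem}

We follow the method of Regev \cite{Re} and Latyshev \cite{La}, in which an identity is found by counting multilinear monomials. Bahturin and Zaicev \cite{BZ} used this method to prove that a Lie algebra graded by a finite group is PI if its identity component is. Our count rests on the argument by which Grishkov and Razmyslov bounded the codimensions of a PI Lie algebra \cite{Gr,Ra}. The new difficulty is that the monomials to be counted are rooted trees rather than words, and there are $N^{N-1}$ of them in degree $N$. We use the identity of $B$ twice: once to bound the branching of a tree, and once to order the vertices along its main paths.

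Section \ref{s:one} introduces the monomials and rewrites them as trees. In Section \ref{s:two} we bound the dimension of their span when $B$ has an abelian complement. Section \ref{s:three} extends the bound to complements on which the bracket has finite rank. The theorems above are deduced in Section \ref{s:four}, and Section \ref{s:five} contains some questions.

\section{Projected monomials and rooted trees}\label{s:one}

Long commutators are left-normed, so $[x_1,\dots,x_n]=[[x_1,\dots,x_{n-1}],x_n]$. We use three standard facts, valid over every field \cite{Ba}. An identity of degree $c$ implies a nonzero multilinear identity of degree at most $c$. The free Lie algebra embeds in the free associative algebra. The multilinear Lie polynomials in $x_1,\dots,x_N$ form a space of dimension $(N-1)!$.

Let $B$ be a subalgebra of $L$, let $V$ be a vector space complement of $B$, and let $\pi:L\to V$ be the projection with kernel $B$. The action of $B$ on $L/B$ gives a representation $\rho$ of $B$ on $V$, namely
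$$\rho(b)v=\pi[b,v].$$

\begin{hypothesis}\label{h:main}
With the notation above, there are an integer $c\geq1$ and scalars $\lambda_\sigma$, with $\lambda_{\id}=1$, such that
\begin{equation}\label{e:weak}\tag{E1.1.1}
\sum_{\sigma\in S_c}\lambda_\sigma\,\rho(b_{\sigma(1)})\cdots\rho(b_{\sigma(c)})=0
\qquad\text{for all } b_1,\dots,b_c\in B.
\end{equation}
\end{hypothesis}

This holds if the Lie algebra $\rho(B)$ satisfies an identity of degree $c$. Indeed, we may linearize the identity, expand it in the free associative algebra, and multiply by new variables to reach degree $c$. After renaming the variables and rescaling, we have $\lambda_{\id}=1$.

\begin{definition}
A \emph{monomial} is an expression built from distinct variables by means of the bracket and the operator $\pi$, in which $\pi$ is never applied twice in succession. It is \emph{projected} if its outermost operation is $\pi$. A projected monomial containing exactly the variables $x_1,\dots,x_N$ defines a multilinear map $L^N\to V$. Let $m_N$ be the dimension of the span of these maps.
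\end{definition}

\begin{lemma}\label{l:crit}
If $m_N<(N-1)!$, then there is a nonzero multilinear Lie polynomial $f$ of degree $N$ whose values on $L$ span an ideal of $L$ contained in $B$.
\end{lemma}

\begin{proof}
The linear map that sends a multilinear Lie polynomial $f$ to the function $\pi f:L^N\to V$ has rank at most $m_N$. So it has a nonzero element $f$ in its kernel, and the values of $f$ lie in $B$. The span of the values of a multilinear polynomial is stable under all derivations, so it is an ideal.
\end{proof}

For the rest of this section assume that $[V,V]=0$. For $x\in L$ and $v_1,\dots,v_m\in V$, put
$$x\{v_1,\dots,v_m\}=\pi[x,v_1,\dots,v_m],\qquad x\{\}=\pi x.$$
This is symmetric in the $v_i$, since their adjoint operators commute. For a set $I$ of indices we write $v_I$ for the list $(v_i)_{i\in I}$.

\begin{lemma}\label{l:brace}
Suppose that $[V,V]=0$. Let $x,y\in L$ and $v,v_i\in V$.
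\begin{enumerate}
\item $x\{v_I,v\}=\rho(b)v$, where $b=(1-\pi)[x,v_I]\in B$.
\item $[x,y]\{v_I\}=\sum_{J\subseteq I}\bigl(x\{v_J,\,y\{v_{I\setminus J}\}\}-y\{v_{I\setminus J},\,x\{v_J\}\}\bigr)$.
\item $(\pi x)\{v_I\}$ equals $x\{\}$ if $I$ is empty, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from $[V,V]=0$. For (2), write $x=a+b$ and $y=a'+b'$, with $a,a'\in V$ and $b,b'\in B$. Then
$$\pi[x,y]=\pi[b,a']+\pi[a,b']=\pi[x,\pi y]-\pi[y,\pi x].$$
Now apply this formula to each term of the Leibniz expansion
$$[[x,y],v_I]=\sum_{J\subseteq I}\bigl[[x,v_J],[y,v_{I\setminus J}]\bigr].\qedhere$$
\end{proof}

By a \emph{tree} we mean a rooted tree whose vertex set is a finite set of positive integers. The children of a vertex are not ordered. We write $|T|$ for the number of vertices of $T$, and $T_i$ for the subtree formed by the vertex $i$ and its descendants. Given elements $x_1,x_2,\dots$ of $L$, define the \emph{value} of $T$ recursively by
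$$T(x)=x_i\{T_{j_1}(x),\dots,T_{j_m}(x)\},$$
where $i$ is the root and $j_1<\dots<j_m$ are its children. This formula also lets us regard $T$ as a projected monomial. The use of trees to expand commutators of vector fields goes back to Cayley; see \cite{CL} for an algebraic account.

\begin{lemma}\label{l:trees}
Suppose that $[V,V]=0$. As a function on $L^N$, every projected monomial in $x_1,\dots,x_N$ is a linear combination of trees on $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $w$ be a monomial, and let $T^1,\dots,T^m$ be trees whose vertex sets are disjoint from each other and from the set of indices in $w$. We claim that $w\{T^1(x),\dots,T^m(x)\}$ is a linear combination of trees on the union of these sets. If $w$ is a variable, this is the definition. If $w=[w',w'']$ or $w=\pi w'$, it follows by induction on the length of $w$ from part (2) or part (3) of Lemma \ref{l:brace}. The case $m=0$ is the lemma.
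\end{proof}

\section{Bounds on $m_N$ for an abelian complement}\label{s:two}

In this section we assume Hypothesis \ref{h:main} and $[V,V]=0$. Define power series $P_j$ and $G_k$ by
\begin{align}
P_0(z)&=1,& P_j(z)&=\exp\int_0^zP_{j-1}(t)\,dt,\label{e:P}\tag{E2.0.1}\\
G_0(z)&=0,& G_k(z)&=z\,P_{c-1}\bigl(z\exp G_{k-1}(z)\bigr),\label{e:G}\tag{E2.0.2}
\end{align}
and put $G=G_c$. All of them are entire functions with nonnegative Taylor coefficients, and $G(z)\geq z$ for $z\geq0$. We will show that $m_N/N!$ is at most the coefficient of $z^N$ in $G$.

\subsection{Rewriting along a path}
A \emph{path} in a tree $T$ is a sequence of vertices $i_1,\dots,i_{m+1}$, each a child of the one before. Its \emph{letters} are the trees
$$\ell_j=T_{i_j}\setminus T_{i_{j+1}},\qquad 1\leq j\leq m.$$
Thus $\ell_j$ consists of $i_j$ and the branches that leave the path at $i_j$. For $\tau\in S_m$, let $T^\tau$ be the tree obtained by putting the letters in the order $\ell_{\tau(1)},\dots,\ell_{\tau(m)}$. In $T^\tau$ the sequence $i_{\tau(1)},\dots,i_{\tau(m)},i_{m+1}$ is a path, and $i_{\tau(1)}$ is attached to the parent of $i_1$ if there is one.

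\begin{lemma}\label{l:rewrite}
Let $i_1,\dots,i_{m+1}$ be a path in $T$, and let $1=p_1<\dots<p_c\leq m$. Then the function $T(x)$ is a linear combination of functions $T^\tau(x)$ such that $\tau\neq\id$ and the least $j$ with $\tau(j)\neq j$ belongs to $\{p_1,\dots,p_c\}$.
\end{lemma}

\begin{proof}
Fix the elements $x_i$. By symmetry and Lemma \ref{l:brace}(1), there are $b_1,\dots,b_m\in B$, a vector $v\in V$ and a linear map $C:V\to V$ such that
$$T^\tau(x)=C\rho(b_{\tau(1)})\cdots\rho(b_{\tau(m)})v\qquad\text{for all }\tau\in S_m.$$
Put $p_{c+1}=m+1$. In the free associative algebra on $y_1,\dots,y_m$, let
$$u_k=[y_{p_k},y_{p_k+1},\dots,y_{p_{k+1}-1}],\qquad
F=\sum_{\sigma\in S_c}\lambda_\sigma\,u_{\sigma(1)}\cdots u_{\sigma(c)}.$$
Since $B$ is a subalgebra, \eqref{e:weak} shows that $F$ vanishes at $y_j=\rho(b_j)$.

Only one word in the expansion of $u_k$ begins with $y_{p_k}$. It is the increasing word $y_{p_k}\cdots y_{p_{k+1}-1}$, and its coefficient is $1$. Hence $y_1\cdots y_m$ has coefficient $1$ in $F$. Any other word of $F$ has the form $w_1\cdots w_c$, where $w_k$ is a word of $u_{\sigma(k)}$. Let $k$ be least such that $w_k$ is not the increasing word of $u_k$. Then $w_k$ starts in position $p_k$ and does not begin with $y_{p_k}$. So the word first differs from $y_1\cdots y_m$ in position $p_k$. The coefficients of $F$ do not depend on the $x_i$, and the lemma follows.
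\end{proof}

We use the heavy path decomposition of Sleator and Tarjan \cite{ST}. The \emph{heavy child} of a vertex $i$ that is not a leaf is the child $j$ with $|T_j|$ largest; in case of a tie we take the least such $j$. Put $h(i)=|T_j|$, and put $h(i)=0$ if $i$ is a leaf. The edge from a vertex to its heavy child is \emph{heavy}, and all other edges are \emph{light}.

Order the letters of a path lexicographically by the pairs $(|\ell_j|,i_j)$. A term of a sequence is a \emph{right maximum} if it is larger than all later terms.

\begin{definition}\label{d:red}
A tree is \emph{reduced} if
\begin{enumerate}
\item[(a)] every path has fewer than $c$ light edges, and
\item[(b)] for every path whose edges are all heavy, the sequence of its letters has fewer than $c$ right maxima.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:span}
As a function on $L^N$, every projected monomial in $x_1,\dots,x_N$ is a linear combination of reduced trees on $\{1,\dots,N\}$.
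\end{proposition}

\begin{proof}
For a tree $T$ on $\{1,\dots,N\}$, define the \emph{score} of a vertex $i$ and a number $\Phi(T)$ by
$$s(i)=N\,h(i)+N-i,\qquad \Phi(T)=\sum_i s(i)\,N^{3|T_i|}.$$
Note that $0\leq s(i)<N^2$, and that a larger value of $h$ always gives a larger score.

Suppose that a subtree $T_i$ with $n$ vertices is replaced by a tree on the same vertex set whose root has a larger score. The terms of $\Phi$ for vertices outside $T_i$ do not change. The term for the root grows by at least $N^{3n}$. The other vertices of $T_i$ contributed less than $N\cdot N^2\cdot N^{3(n-1)}=N^{3n}$ in total. So $\Phi$ increases.

There are finitely many trees on $\{1,\dots,N\}$. By Lemma \ref{l:trees}, it is therefore enough to write a tree $T$ that is not reduced as a combination of trees with larger $\Phi$. We will apply Lemma \ref{l:rewrite}. For a permutation $\tau$ occurring there, let $j$ be the least index that it moves, so that $\tau(j)>j$. Then $T^\tau$ arises from $T$ by replacing $T_{i_j}$ with a tree on the same vertices and with root $i_{\tau(j)}$. The new root has a branch consisting of all these vertices outside $\ell_{\tau(j)}$. So the value $h'$ of $h$ at the new root satisfies
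\begin{equation}\label{e:h}\tag{E2.3.1}
h'\geq|T_{i_j}|-|\ell_{\tau(j)}|\geq|\ell_j|.
\end{equation}

Suppose that (a) fails. Choose a path that begins with a light edge and has exactly $c$ light edges, and let $p_1,\dots,p_c$ be the positions of their upper endpoints. If $j$ is one of these positions, then $\ell_j$ contains $i_j$ and the subtree at its heavy child. Hence $h'\geq|\ell_j|>h(i_j)$, and the score increases.

Suppose that (b) fails. After shortening the offending path at the top, we may choose right maxima in positions $1=p_1<\dots<p_c$. If $j$ is one of these positions, then $\ell_{\tau(j)}$ is smaller than $\ell_j$. The edges are heavy, so $h(i_j)=|T_{i_j}|-|\ell_j|$. If $|\ell_{\tau(j)}|<|\ell_j|$, then \eqref{e:h} gives $h'>h(i_j)$. Otherwise the two letters have the same size, $h'\geq h(i_j)$, and $i_{\tau(j)}<i_j$. In both cases the score increases.
\end{proof}

\subsection{Counting reduced trees}
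The next estimate is the one behind the Grishkov--Razmyslov bound \cite{Gr,Ra}. We include the proof. A \emph{factor} of a sequence is a block of consecutive terms.

\begin{lemma}\label{l:words}
Let $e_j(m)$ be the number of arrangements of a totally ordered set of $m$ elements in which every factor has at most $j$ right maxima. Then $e_j(m)/m!$ is at most the coefficient of $z^m$ in $P_j$.
\end{lemma}

\begin{proof}
For $j=0$ only the empty sequence qualifies. Let $j,m\geq1$, and write a qualifying arrangement as $u\mu v$, where $\mu$ is the largest element. Every factor of $u$ has at most $j$ right maxima. If $v'$ is a factor of $v$, consider the factor that runs from $\mu$ to the end of $v'$. Its right maxima include $\mu$ and those of $v'$, so $v'$ has at most $j-1$. Therefore
$$e_j(m)\leq\sum_{k=0}^{m-1}\binom{m-1}{k}e_j(k)\,e_{j-1}(m-1-k).$$
Since $P_j'=P_jP_{j-1}$ and $P_j(0)=1$, the lemma follows by induction.
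\end{proof}

\begin{proposition}\label{p:count}
The number of reduced trees on $\{1,\dots,N\}$ is at most $N!$ times the coefficient of $z^N$ in $G$. Consequently $m_N\leq G(R)R^{-N}N!$ for every $R>0$.
\end{proposition}

\begin{proof}
Let $\mathcal T_k$ be the class of trees that satisfy Definition \ref{d:red}(b) and have fewer than $k$ light edges on every path. Membership depends only on the relative order of the vertices. We show by induction that the exponential generating function of $\mathcal T_k$ is bounded coefficientwise by $G_k$. The class $\mathcal T_0$ is empty.

Given $T\in\mathcal T_k$, follow the heavy edges from the root down to a leaf. The tree is determined by this leaf and the sequence of letters of this path. Each letter consists of one vertex and a set of trees in $\mathcal T_{k-1}$. So the generating function of the possible letters is bounded by $z\exp G_{k-1}$. By (b), a given set of $m$ letters can occur in at most $e_{c-1}(m)$ orders. Lemma \ref{l:words} and the composition formula for exponential generating functions now give the bound $zP_{c-1}(z\exp G_{k-1})=G_k$.

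The reduced trees form the class $\mathcal T_c$. The bound on $m_N$ follows from Proposition \ref{p:span}.
\end{proof}

\section{Bounds on $m_N$ for a bracket of finite rank}\label{s:three}

We keep Hypothesis \ref{h:main}, but we no longer assume that $[V,V]=0$.

\begin{definition}\label{d:rank}
The bracket on $V$ has \emph{rank at most $r$} if the map $V\times V\to L$, $(v,w)\mapsto[v,w]$, is a sum of at most $r$ maps of the forms
$$\omega(v,w)\,e,\qquad \varphi(v)\,D(w),\qquad \varphi(w)\,D(v).$$
Here $\omega$ is a bilinear form on $V$, $e\in L$, $\varphi$ is a linear form on $V$, and $D:V\to L$ is linear.
\end{definition}

This is the slice rank of the bracket. The principle that an error of finite rank should not destroy the existence of an identity appears in \cite{LS}. We need a version for projected monomials, and we prove it directly. The first step is to cut a monomial at the places where two elements of $V$ are bracketed.

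\begin{definition}
Let $I$ be a nonempty finite set of positive integers. An \emph{assembly} on $I$ is a projected monomial obtained recursively as follows.
\begin{enumerate}
\item Partition $I$ into blocks $I_1,\dots,I_n$, numbered in the order of their least elements.
\item If $I_k=\{i\}$, put $y_k=x_i$. If $|I_k|\geq2$, put $y_k=[\alpha,\beta]$, where $\alpha$ and $\beta$ are assemblies on two complementary nonempty subsets of $I_k$.
\item Form $T(y_1,\dots,y_n)$, where $T$ is a reduced tree on $\{1,\dots,n\}$.
\end{enumerate}
We regard these choices as part of the assembly. The brackets introduced in step (2), at all levels of the recursion, are its \emph{joints}.
\end{definition}

\begin{lemma}\label{l:assembly}
As a function on $L^N$, every projected monomial in $x_1,\dots,x_N$ is a linear combination of assemblies on $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Consider Lie algebras with a linear operator $\pi$ that satisfy
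$$\pi^2=\pi,\qquad \pi[x-\pi x,\,y-\pi y]=0,$$
and also satisfy \eqref{e:weak} with $b_i=x_i-\pi x_i$, applied to the vector $\pi y$. These conditions are multilinear identities, and they hold in $L$. Let $\mathcal F$ be the free object on $x_1,x_2,\dots$ in the variety that they define. It is graded by the degrees in the separate variables. Let $\mathcal K$ be the smallest $\pi$-stable ideal of $\mathcal F$ that contains $[\pi\mathcal F,\pi\mathcal F]$. The multilinear components of $\mathcal K$ are spanned by the monomials that have a subexpression $[\pi u,\pi v]$.

The algebra $\mathcal F/\mathcal K$ satisfies the assumptions of Section \ref{s:two}. Apply Proposition \ref{p:span} to its generators. We find that, in $\mathcal F$, a projected monomial in $x_1,\dots,x_N$ is a combination of reduced trees and of monomials with a subexpression $[\pi u,\pi v]$. After applying $\pi$ to this relation, we may assume that the latter are projected. The relation holds identically in $L$.

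We now use induction on $N$. Reduced trees are assemblies. Each remaining monomial is obtained from a projected monomial $w$ by substituting $[\pi u,\pi v]$ for one variable. Give that variable the least index that occurs in $u$ or $v$. Each of $w$, $\pi u$ and $\pi v$ has fewer than $N$ variables, so it is a combination of assemblies. Substituting a bracket of two assemblies for the chosen variable does not change the least element of any block. Hence the result is again an assembly.
\end{proof}

\begin{theorem}\label{t:bound}
Assume Hypothesis \ref{h:main}, and suppose that the bracket on $V$ has rank at most $r$. Let $R>0$, put $M=G(R+1)>1$, and put $\delta=1/(2\log_2M)$. Then, for every $N\geq1$,
$$\frac{m_N}{N!}\;\leq\; M\Bigl(\frac2R\Bigr)^N+\frac{(2r+4)^{5N}}{\lceil\delta N/2\rceil!}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{l:assembly} it suffices to bound the span of the assemblies. We divide them according to the number $s$ of joints.

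\smallskip\noindent
\emph{Assemblies with $s\leq\delta N$.} Let $a_{N,s}$ be the number of assemblies on $\{1,\dots,N\}$ with $s$ joints. Put
$$Y_0=0,\qquad Y_{k+1}(z,u)=G\bigl(z+uY_k(z,u)^2\bigr).$$
By Proposition \ref{p:count}, $Y_k$ bounds coefficientwise the generating function of the assemblies with at most $k$ levels of recursion. This function is exponential in $z$, and $u$ marks the joints. Induction on $k$ gives $Y_k(R,M^{-2})\leq G(R+1)=M$. Hence
$$\sum_{N,s}a_{N,s}\frac{R^N}{N!}M^{-2s}\leq M.$$
For $s\leq\delta N$ we have $M^{2s}\leq2^N$. Therefore $\sum_{s\leq\delta N}a_{N,s}\leq M(2/R)^NN!$.

\smallskip\noindent
\emph{Assemblies with $s>\delta N$.} Both arguments of a joint take values in $V$. Replace every joint by the sum in Definition \ref{d:rank}, expand, and move all scalars to the front. The assembly becomes a sum of terms, each of which is the product of $s$ scalar factors and one vector factor. Every factor is an expression in the variables, the bracket, $\pi$, and at most $2r$ fixed symbols $\omega$, $e$, $\varphi$, $D$. A scalar factor has a symbol $\omega$ or $\varphi$ as its outermost operation, and these symbols occur nowhere else. Each variable occurs exactly once in a term.

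An assembly has $N$ variables, $N-1$ brackets and at most $2N-1$ occurrences of $\pi$. Each joint has been replaced by two symbols. So a term has fewer than $5N$ symbols.

We claim that at least $s/2$ of the scalar factors of a term contain a variable. Let $s'$ be the number of factors of type $\omega$; this is also the number of symbols $e$ in the term. Suppose that $a$ factors of type $\omega$ and $b$ factors of type $\varphi$ contain no variable. Each of the former contains at least two symbols $e$, and each of the latter contains at least one. Thus $2a+b\leq s'$. Since also $b\leq s-s'$, we get $a+b\leq s/2$, which proves the claim.

Scalar factors without variables are constants, and we discard them. What remains is a product of one vector factor and $t\geq\lceil\delta N/2\rceil$ scalar factors, each of the latter containing a variable. Write the vector factor and then the scalar factors in prefix notation. This gives a word from which the list of factors can be recovered. Pad it with blanks to length $5N$. Apart from the indices of the variables, the word uses an alphabet of at most $2r+4$ symbols. So there are at most $(2r+4)^{5N}N!$ such words.

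The $t$ scalar factors contain different variables, so their $t!$ orderings give distinct words for the same product. Hence the number of products is at most $(2r+4)^{5N}N!/\lceil\delta N/2\rceil!$. These products span all assemblies with $s>\delta N$, and the theorem follows.
\end{proof}

\section{Identities of sums}\label{s:four}

Take $R=4$ in Theorem \ref{t:bound}, so that $M=G(5)$ and $\delta$ depend only on $c$. Let $N(c,r)$ be the least positive integer $N$ such that
\begin{equation}\label{e:N}\tag{E4.0.1}
\frac{M}{2^N}+\frac{(2r+4)^{5N}}{\lceil\delta N/2\rceil!}<\frac1N.
\end{equation}
Such an integer exists, and it does not depend on the field.

\begin{theorem}\label{t:core}
Let $B$ be a subalgebra of $L$ whose image in $\gl(L/B)$ satisfies an identity of degree $c$. Let $U$ be a subspace of $L$ with $\dim\,[U,U]=p<\infty$ and $\dim L/(U+B)=q<\infty$. Then $B$ contains an ideal $J$ of $L$ such that $L/J$ satisfies a multilinear identity of degree $N(c,p+2q)$.
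\end{theorem}

\begin{proof}
Choose a complement $V_0$ of $U\cap B$ in $U$, and elements $d_1,\dots,d_q$ that give a basis of $L/(U+B)$. Then $V=V_0\oplus\Bbbk d_1\oplus\dots\oplus\Bbbk d_q$ is a complement of $B$, and Hypothesis \ref{h:main} holds. Write each $v\in V$ as $v_0+\sum_i\varphi_i(v)d_i$ with $v_0\in V_0$. Then
$$[v,w]=[v_0,w_0]+\sum_{i=1}^q\varphi_i(v)[d_i,w]+\sum_{i=1}^q\varphi_i(w)[v_0,d_i].$$
Expanding $[v_0,w_0]$ in a basis of $[U,U]$, we see that the bracket on $V$ has rank at most $p+2q$. For $N=N(c,p+2q)$, Theorem \ref{t:bound} and \eqref{e:N} give $m_N<(N-1)!$. Now apply Lemma \ref{l:crit}.
\end{proof}

If $p=q=0$, then Proposition \ref{p:count} shows that any $N$ with $2^N>N\,G(2)$ may be used in place of $N(c,0)$.

\begin{theorem}\label{t:main}
Let $B$ be a subalgebra of $L$ that satisfies an identity of degree $c$, and let $U$, $p$ and $q$ be as in Theorem \ref{t:core}. Then $L$ satisfies an identity of degree at most $c\,N(c,p+2q)$.
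\end{theorem}

\begin{proof}
By Theorem \ref{t:core}, some nonzero multilinear Lie polynomial $f$ of degree $N(c,p+2q)$ takes all its values in $B$. Let $g$ be a nonzero multilinear identity of $B$ of degree $k\leq c$. Let $f_1,\dots,f_k$ be copies of $f$ in disjoint sets of variables. Then $g(f_1,\dots,f_k)$ vanishes on $L$. It is a nonzero polynomial, because the products $f_{\sigma(1)}\cdots f_{\sigma(k)}$, for $\sigma\in S_k$, are linearly independent in the free associative algebra.
\end{proof}

Two subalgebras are \emph{permutable} if their sum is a subalgebra.

\begin{corollary}\label{c:sum}
Let $L=B+A_1+\dots+A_n$, where the summands are pairwise permutable subalgebras. If $B$ is PI and every $A_i$ is nearly abelian, then $L$ is PI.
\end{corollary}

\begin{proof}
For $n=1$, apply Theorem \ref{t:main} to a subalgebra $U$ of finite codimension in $A_1$ with $\dim\,[U,U]<\infty$. In general $B+A_1+\dots+A_{n-1}$ is a subalgebra. It is PI by induction, so the case $n=1$ applies again.
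\end{proof}

Let $V$ be any vector space and let $\fg$ be a subalgebra of $\gl(V)$. For $k\geq0$, let $\fg^{(k)}$ be the space of symmetric $(k+1)$-linear maps $t:V^{k+1}\to V$ such that $t(v_1,\dots,v_k,-)\in\fg$ for all $v_1,\dots,v_k$. The \emph{Cartan prolongation} of $\fg$ is the graded Lie algebra
$$V\oplus\fg^{(0)}\oplus\fg^{(1)}\oplus\cdots,$$
in which $V$ is abelian and $[t,v]=t(v,-,\dots,-)$; see \cite{GS}. In characteristic zero it is the algebra of polynomial vector fields on $V$ whose Jacobian at every point lies in $\fg$.

\begin{corollary}\label{c:prol}
If $\fg$ satisfies an identity of degree $c$, then its Cartan prolongation satisfies an identity of degree $N(c,0)$.
\end{corollary}

\begin{proof}
Let $L$ be the prolongation, and take $U=V$ and $B=\bigoplus_{k\geq0}\fg^{(k)}$. The image of $B$ in $\gl(L/B)$ is $\fg$. If $b\in B$ has a nonzero component $t\in\fg^{(k)}$, then the component of $[b,v_1,\dots,v_{k+1}]$ in $V$ is $t(v_1,\dots,v_{k+1})$. This is nonzero for suitable $v_i$. So $B$ contains no nonzero ideal of $L$, and Theorem \ref{t:core} applies with $J=0$.
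\end{proof}

The next examples show that the conclusion of Corollary \ref{c:sum} cannot be strengthened to solvability, and that permutability is needed.

\begin{example}
(1) The algebra $\fsl_2$ is the sum of a one-dimensional subalgebra and a metabelian subalgebra. In characteristic $2$, the example in \cite{P1} shows that solvability can fail even if the second summand is nilpotent.

(2) For every $n$, the algebra $\fsl_{2n}$ is a sum of five abelian subalgebras. Choose $E_1,E_2$ that generate the matrix algebra $M_n(\Bbbk)$. Take the two off-diagonal $n\times n$ blocks, together with the three subspaces
$$\left\{\begin{pmatrix}EZ&-EZE\\ Z&-ZE\end{pmatrix}\;\middle|\;Z\in M_n(\Bbbk)\right\},\qquad E\in\{1,E_1,E_2\}.$$
These are conjugates of the lower block, so they are abelian. The common centralizer of $E_1$ and $E_2$ consists of the scalars. Taking orthogonal complements for the trace form gives $[E_1,M_n(\Bbbk)]+[E_2,M_n(\Bbbk)]=\fsl_n$. It follows that the five subspaces span $\fsl_{2n}$. Hence $\bigoplus_n\fsl_{2n}$, which is not PI, is a sum of five abelian subalgebras.
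\end{example}

\section{Further questions}\label{s:five}

The proof of Theorem \ref{t:bound} gains a factorial from the fact that scalars commute. We have no replacement for this step when the bracket on $V$ has infinite rank. A first case of Question \ref{q:main} outside our results is the following.

\begin{question}
Over an arbitrary field, is the sum of a nilpotent subalgebra of class two and a PI subalgebra always PI?
\end{question}

The function $G$ is built from about $c^2$ nested exponentials, so the bound $N(c,r)$ is very large.

\begin{question}
If $A$ is abelian and $B$ satisfies an identity of degree $c$, does $A+B$ satisfy an identity whose degree is polynomial, or at most exponential, in $c$?
\end{question}

\end{document}
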